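# The Hall number of a planar Ising model with real bonds is zero or one: absence of metallic fluctuations and of higher Chern phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fermions of the two-dimensional random-bond Ising model belong to symmetry class D, which allows a thermal metal and an insulator for every integer Chern number. Read and Ludwig argued, by a replica calculation in the nonlinear sigma model, that real Ising couplings exclude the metal. We prove an exact restriction that also covers the insulators. For every planar graph on a cylinder, of any size and with any real couplings, the Hall number is 0 or 1. Here the Hall number is the winding number of the reflection determinant under flux insertion, and it is defined at all but isolated temperatures. The sample-to-sample fluctuations that characterize a metal are therefore impossible, and only two of the insulators can occur. The proof uses a one-sided maximum principle for the zero-energy current, with no disorder average or field theory. The result extends to paired states with one type of vortex, and to planar Majorana Hamiltonians with Kasteleyn signs.

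## I. Introduction

A planar Ising model is a problem of free fermions, whatever the signs of its bonds. With random bonds it becomes a network model in class D of Altland and Zirnbauer [1–3]. In two dimensions this class contains insulators labeled by an integer, the Chern number, and also a thermal metal [4–6]. Symmetry alone does not say which of these phases an Ising model can reach. Senthil and Fisher [4] suggested that the metal might appear at low temperature and strong disorder.

Read and Ludwig [7] argued that it cannot. They calculated moments of the spin correlation in the weakly coupled sigma model, using replicas, and found that these grow with distance, which is impossible for real couplings. Numerical work supports their conclusion [3,8]. Their argument tests one proposed field theory, and they noted that a metal with some other description is not excluded by it. It also says nothing about which insulators occur. General obstructions to positive weights are known for gapped chiral phases [9], but they restrict the chiral central charge only modulo 24.

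We consider the Hamiltonian

$$
\mathcal H/T=-\sum_{xy}K_{xy}\,\sigma_x\sigma_y ,\qquad K_{xy}=J_{xy}/T, \tag{1}
$$

on an arbitrary finite graph drawn without crossings on a cylinder. The couplings are real, finite and nonzero, and are otherwise unrestricted. Attach leads to the two ends, and thread the cylinder with a flux $\theta$ seen by the fermions. Let $r(z)$, with $z=e^{i\theta}$, be the zero-energy reflection matrix at one end. The *Hall number* is

$$
W=\frac1{2\pi i}\int_0^{2\pi}d\theta\;\partial_\theta\ln\det r(e^{i\theta}). \tag{2}
$$

This is the scattering form of the Chern number [10,11]. In an insulator it counts the chiral edge modes. It is also defined for a conducting sample, where it varies with the disorder [12,13].

Our central result consists of three statements, which hold for every sample.

**(a)** *For $|z|=1$, $\det r(z)$ can vanish only at $z=\pm1$.*

**(b)** *If $\det r(1)$ and $\det r(-1)$ are nonzero, then*

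$$
W\in\{0,1\}. \tag{3}
$$

**(c)** *These two determinants are never both negative. When $W$ is defined, $W=1$ exactly when one of them is negative.*

The sign conventions are fixed below. The signs in (c) are, up to conventions, the indicators $\chi^\pm$ of Merz and Chalker [3], who observed that one of them stays positive in the $\pm J$ model. Statement (c) is a form of that observation valid for all bonds. The signs alone determine only the parity of $W$, whereas (3) determines the integer.

In Sec. II we define the network and prove a maximum principle, together with a bound on the response of a disc. In Sec. III we prove (a)–(c), by applying that bound to networks assembled from many copies of the given sample. Section IV gives the consequences for the metal and for the insulators. Section V treats superconductors, paired quantum Hall states and Kitaev models. Section VI is the conclusion.

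## II. A maximum principle for real bonds

### A. Fermion representation

Take a finite connected graph on the sphere, with the spins as vertices. Multiple edges are allowed, but loops are not. Each corner, meaning the angle between consecutive edges at a spin, carries a link directed counterclockwise around that spin. Each edge $xy$ carries a node.

Let $a_x$ and $b_x$ be the amplitudes on the links that arrive at and leave this node while circling $x$, and similarly for $y$. A zero-energy solution satisfies

$$
\begin{pmatrix}b_x\\ b_y\end{pmatrix}
=\begin{pmatrix}p_x&q_x\\ q_y&p_y\end{pmatrix}
\begin{pmatrix}a_x\\ a_y\end{pmatrix} \tag{4}
$$

at every node. For the Ising model this matrix is real orthogonal, with $|p_x|=|p_y|=1/\cosh 2K_{xy}$. The pure model has flux $\pi$ around every spin and every face, and a negative bond changes only the fluxes around faces [2,3,7]. Thus, for any real bonds,

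$$
\prod_{\text{edges at }x}p_x<0 . \tag{5}
$$

We declare one or two faces to be *open*, and call the network a *disc* or a *cylinder* accordingly. Each open face is bounded by a simple cycle of at least three *boundary spins*, and the two cycles of a cylinder are disjoint.

The link of a boundary spin $x$ that lies in the open face is cut. This leaves an incoming amplitude $\alpha_x$ and an outgoing amplitude $\beta_x$. We choose the sign of $\beta_x$ so that the product in (5) is *positive* at boundary spins. Closing the lead by $\alpha_x=-\beta_x$ then restores (5).

We call a network *admissible* if its node matrices are real orthogonal with $0<|p_x|<1$ and obey these sign rules. Nothing else about the Ising model will be used. In particular, the fluxes around faces are arbitrary.

### B. Stream function

For a real solution, define a function $H$ on the spins by

$$
H(y)-H(x)=a_y^2-b_x^2=b_y^2-a_x^2 . \tag{6}
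$$

The two expressions agree because (4) is orthogonal. The first uses the two links in the face to the left of $x\to y$, and the second uses the two links in the face to the right. The increments therefore sum to zero around each closed face. Hence $H$ exists, up to a constant, on a disc and on the infinite strip obtained by unrolling a cylinder. It is the stream function of the probability current.

Number the spins $x_j$ of a boundary so that the open face lies to the right of $x_j\to x_{j+1}$. We call this the positive direction. Equation (6) gives

$$
H(x_{j+1})-H(x_j)=\beta_{j+1}^2-\alpha_j^2 . \tag{7}
$$

The function $H$ is Smirnov's primitive of the squared fermion [14]. For ferromagnets it obeys a two-sided maximum principle [15], and the persistence of such a principle on one sublattice in the presence of branch points is used in Ref. [16]. We need the half that survives arbitrary frustration, in a strict form that includes the leads.

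**Maximum principle.** *Consider a nonzero real solution on an admissible network, finite or unrolled, for which $H$ is single valued. If $H$ attains its maximum at $x$, then $x$ is a boundary spin and $\alpha_x\beta_x>0$.*

To prove this, eliminate $a_y$ from (6) using the first row of (4):

$$
q_x^2\,[H(y)-H(x)]=p_x^2(a_x^2+b_x^2)-2p_xa_xb_x . \tag{8}
$$

At a maximum the left side is nonpositive. So each edge at $x$ has either $p_xa_xb_x>0$ or $a_x=b_x=0$.

Suppose the second case occurs. Consecutive edges at $x$ share a link, so it then occurs for all edges at $x$. By (4) and (6), each neighbor $y$ has $a_y=b_y=0$ and $H(y)=H(x)$. The argument can be repeated at $y$, and by connectedness the solution vanishes everywhere. This is excluded.

Thus $p_xa_xb_x>0$ on every edge at $x$. Multiply these inequalities. At an interior spin each link amplitude appears twice, so the product contradicts (5). At a boundary spin only $\alpha_x$ and $\beta_x$ appear once, and we obtain $\alpha_x\beta_x>0$. This completes the proof.

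As a first consequence, a finite admissible network has no bound state. A real solution with no input has no output, by current conservation. Its $H$ is then single valued by (7), and the maximum principle forces the solution to vanish. Since there are as many equations (4) as unknown amplitudes, every input determines a unique solution. We write $\beta=S\alpha$, with $S$ orthogonal.

### C. Response of a disc

*Every real solution on an admissible disc with $N$ boundary spins satisfies*

$$
|\alpha|\le \frac N2\,|\alpha+\beta| . \tag{9}
$$

If $\alpha+\beta=0$, then $\alpha_j\beta_j\le0$ for all $j$, so the solution vanishes. Hence $1+S$ is invertible.

The $k$th column of $2(1+S)^{-1}$ is the input $\alpha$ of the solution with $\alpha_j+\beta_j=2\delta_{jk}$. For this solution the maximum of $H$ can only be at $x_k$. Put

$$
\eta_j=H(x_j)-\alpha_j^2=H(x_{j+1})-\beta_{j+1}^2 .
$$

For $j\ne k$ we have $\alpha_j^2=\beta_j^2$, and so $\eta_{j-1}=\eta_j$. Going around the boundary shows that all the $\eta_j$ are equal. Then $\alpha_k^2=\beta_k^2$, which gives $\alpha_k=1$. Finally, $H(x_j)\le H(x_k)$ gives $\alpha_j^2\le1$.

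All entries of $2(1+S)^{-1}$ thus have modulus at most one. Its norm is at most $N$, which is (9).

Up to signs, these entries are the boundary spin correlations (see Ref. [17] for ferromagnets). So (9) is a form of the inequality $|\langle\sigma_x\sigma_y\rangle|\le1$ on which Ref. [7] rests. We will not need this identification.

## III. The Hall number

Consider an admissible cylinder with open faces $F_1$ and $F_2$, and with $M$ spins on $F_1$. On the unrolled strip, let $\tau$ be the translation by one circumference in the positive direction along $F_1$. A solution at flux $\theta$ is a complex solution on the strip with $Z\circ\tau=z^{-1}Z$. We write the scattering matrix as

$$
S(z)=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix},
$$

where the $M\times M$ block $r$ acts on $F_1$. Since the network is real, $r(\bar z)=\overline{r(z)}$.

### A. Open channels

We first adapt the maximum principle to $z\ne\pm1$. Let $Z\neq0$ be a solution at such a flux, with no net current through $F_1$. For each $\phi$, the real solution $\sqrt2\,\mathrm{Re}(e^{i\phi}Z)$ has stream function

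$$
H_\phi=h+\mathrm{Re}(e^{2i\phi}k). \tag{10}
$$

Here $h$ is defined by (6) with squared moduli of $Z$, and $k$ is defined by (6) with complex squares of $Z$.

The absence of net current gives $h\circ\tau=h$. The difference $k\circ\tau-z^{-2}k$ is constant. Because $z^2\ne1$, exactly one choice of the additive constant in $k$ makes it zero. With that choice,

$$
H_\phi(\tau x)=H_{\phi-\theta}(x).
$$

Therefore $H_\phi(x)$ attains its supremum over $x$ and $\phi$ together. None of the real solutions vanishes identically, since otherwise $z$ would be real. So at every maximizing pair $(x,\phi)$, the spin $x$ is on the boundary and

$$
\mathrm{Re}(e^{i\phi}\alpha_x)\;\mathrm{Re}(e^{i\phi}\beta_x)>0 . \tag{11}
$$

In particular there is no bound state for $z\ne\pm1$. For $z=\pm1$ a bound state could be taken real, and its $H$ would be periodic, so it is excluded as well. The solution with given input is therefore unique and analytic in $z$ on the unit circle, and $S(z)$ is unitary there.

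We now prove (a). Suppose that $\det r(z)=0$ with $z\ne\pm1$. A null vector of $r$ gives a solution $Z_1$ that enters only at $F_1$ and leaves only at $F_2$. A null vector of $r^\dagger$ gives a solution $Z_2$ that leaves only at $F_1$ and enters only at $F_2$. Normalize both to unit current. Then

$$
Z=Z_1+wZ_2,\qquad |w|=1,
$$

has no net current, and (10) applies.

The two solutions occupy different leads. By (7), the increments of $h$ along either boundary are independent of $w$, and those of $k$ depend only on $w^2$. Also, $k$ is determined on each boundary by its increments along that boundary, since $(z^{-2}-1)k(x)=k(\tau x)-k(x)$.

Set $h=0$ at a chosen spin of $F_1$. The only remaining boundary datum is the value of $h$ at a chosen spin of $F_2$. Summing increments along a path shows that this value has the form $c_0+\mathrm{Re}(wc_1)$. Choose $w$ so that $\mathrm{Re}(wc_1)=0$.

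Then $w$ and $-w$ give the same $H_\phi$ on both boundaries, for all $\phi$. In both cases the supremum is attained on the boundary, so they have a common maximizing pair $(x,\phi)$. But exactly one of $\alpha_x,\beta_x$ changes sign under $w\to-w$, so (11) cannot hold for both. This proves (a).

### B. Reflection phases

Let $r=r(1)$ be the reflection matrix of an admissible cylinder with $N$ spins on $F_1$, and suppose that it is invertible. Let

$$
u=r(r^{T}r)^{-1/2}
$$

be its orthogonal polar factor. Writing $s_2$ for the second smallest singular value, we will show that

$$
s_2(1+u)\ge 2/N . \tag{12}
$$

The idea is to realize $u$ as the reflection matrix of a long admissible chain, close the far end, and apply (9). Closing the end may create one resonance, which is why the smallest singular value is exempt.

*Gluing.* Two admissible networks can be placed back to back along boundary cycles of equal length. We identify the spins and join the leads by

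$$
\tilde\alpha_x=\beta_x,\qquad \alpha_x=-\tilde\beta_x,
$$

where the tilde marks the second network. The minus sign, absorbed into a node, gives (5) at each merged spin. So the result is admissible.

The mirror image of a network is obtained by reflecting the graph, reversing all links and transposing the node matrices. It is admissible, and it has the same solutions with input and output interchanged.

Form a chain of $2m+1$ copies of the cylinder, alternately direct and mirrored, glued along $F_2,F_1,F_2,\dots$ in turn. A solution on the chain is a sequence of solutions of the original cylinder. At each junction, consecutive solutions must have equal outputs and opposite inputs.

*Decaying solutions.* Let $\alpha$ be a unit eigenvector of $r^Tr$ with eigenvalue $\rho^2$, where $0<\rho\le1$, and put $\beta=u\alpha$. If $\rho=1$, the input $\alpha$ is totally reflected, and the solution extends by zero along the chain. Otherwise put

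$$
s=\sqrt{1-\rho^2},\qquad \gamma=t\alpha/s,\qquad \delta=t'^{T}\beta/s,\qquad \kappa=\frac{s}{1+\rho}<1 .
$$

Orthogonality of $S$ gives $S(\alpha,0)=(\rho\beta,s\gamma)$ and $S(0,\delta)=(s\beta,-\rho\gamma)$. Consequently

$$
S(\alpha,\kappa\delta)=(\beta,\kappa\gamma),\qquad
S(\kappa^2\alpha,-\kappa\delta)=(-\kappa^2\beta,\kappa\gamma). \tag{13}
$$

These two solutions match along $F_2$. Along $F_1$, the second matches $-\kappa^2$ times the first, so the pattern can be continued.

By linearity, for every $\alpha\in\mathbb R^N$ the chain has a solution with input $\alpha$ and output $u\alpha$ at its near end. Its far-end input $\alpha'$ and output $\beta'$ depend linearly on $\alpha$ and tend to zero as $m\to\infty$.

*Closing the far end.* Let the far end have $N'$ spins. As a cap we use a single cycle of $N'$ spins with one open face. On its $j$th edge, taken in the positive direction, set

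$$
p_x=p_y=\epsilon,\qquad q_y=-q_x=d_j\sqrt{1-\epsilon^2},
$$

with signs $d_j$ obeying $\prod_j(-d_j)=-1$. This is admissible.

The condition on the signs makes the inner loop of the cap nonresonant. Its scattering matrix therefore tends to the signed shift $\beta_{j+1}=d_j\alpha_j$ as $\epsilon\to0$. When glued on, the cap returns the far-end output as input through an orthogonal matrix $R$. We can make $R$ arbitrarily close to $DP$, where $P$ is a fixed cyclic permutation and $D$ is a diagonal sign matrix whose first $N'-1$ entries are arbitrary.

Let $r'_m$ be the far-end reflection matrix of the uncapped chain. Pass to a subsequence along which it converges to a matrix $r'_\infty$. Consider the leading principal minor of order $N'-1$ of $1-DPr'_\infty$. It is affine in each of the free signs, with constant term 1. Its average over those signs is 1, so it is nonzero for some choice.

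We can thus fix a cap for which $1-Rr'_\infty$ has rank at least $N'-1$. There is then a $c>0$ such that, for all large $m$ in the subsequence, $s_2(1-Rr'_m)\ge c$.

*Proof of (12).* Take a decaying solution, and add the solution with far-end input $\xi$ and no near-end input. The sum extends over the cap if

$$
(1-Rr'_m)\,\xi=R\beta'-\alpha' . \tag{14}
$$

Let $V\subset\mathbb R^N$ be any two-dimensional subspace. Choose a unit vector $\alpha\in V$ for which the right side of (14) is orthogonal to the lowest left singular vector of $1-Rr'_m$. This is one linear condition, so it can be met. Equation (14) then has a solution with

$$
|\xi|\le c^{-1}(|\alpha'|+|\beta'|)\longrightarrow0 .
$$

The near-end output differs from $u\alpha$ by a vector of norm at most $|\xi|$. The capped chain is an admissible disc with $N$ boundary spins, so (9) gives

$$
1\le\frac N2\big(|\alpha+u\alpha|+|\xi|\big).
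$$

Letting $m\to\infty$, we find that the maximum of $|(1+u)\alpha|$ over unit vectors of $V$ is at least $2/N$. Since $V$ was arbitrary, this is (12).

### C. Covering cylinders

Now assume $\det r(\pm1)\ne0$. By (a), $r(z)$ is invertible on the whole circle. Its unitary polar factor $u(z)$ is smooth, and $\det u$ has winding number $W$.

The $n$-fold cover of the cylinder is admissible, because the sign rules are local. A discrete Fourier transform reduces its reflection matrix to $\bigoplus_{z^n=1}r(z)$, and its polar factor to $\bigoplus_{z^n=1}u(z)$. Applying (12) with $N=nM$, we obtain the following statement.

*For every $n$, the matrices $1+u(z)$ with $z^n=1$ have between them at most one singular value smaller than $2/(nM)$.*

Suppose that $u(e^{i\theta_0})$ has the eigenvalue $-1$, with $e^{i\theta_0}$ not real. By Dirichlet's approximation theorem there are arbitrarily large $n$, and integers $l$, such that

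$$
|\theta_0-2\pi l/n|\le 2\pi/n^2 .
$$

For large $n$ the roots of unity $e^{\pm2\pi il/n}$ are distinct. At each of them $1+u$ has a singular value of order at most $n^{-2}$, by smoothness and complex conjugation. This contradicts the statement above.

So the eigenvalue $-1$ can occur only at $z=\pm1$. The case $n=2$ gives in addition

$$
\dim\ker[1+u(1)]+\dim\ker[1+u(-1)]\le1 . \tag{15}
$$

The sum of the eigenphases of $u(z)$, each taken in $(-\pi,\pi)$, is thus a continuous branch of $\arg\det u$ on the circle with at most one point removed. At that point only one eigenvalue meets $-1$, so the branch jumps by $0$ or $\pm2\pi$. Hence

$$
|W|\le1 . \tag{16}
$$

A real orthogonal matrix with negative determinant has the eigenvalue $-1$. So (15) also shows that $\det r(1)$ and $\det r(-1)$ are not both negative. By conjugation symmetry, the phase of $\det r$ changes by $\pi W$ between $z=1$ and $z=-1$. Therefore

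$$
(-1)^W=\mathrm{sgn}\,[\det r(1)\det r(-1)] . \tag{17}
$$

### D. Sign of the Hall number

It remains to exclude $W<0$. Expand $r(z)=\sum_k r_kz^k$. The real matrix $r_k$ gives the amplitude for a wave on the unrolled strip to be reflected $k$ circumferences ahead.

We use the Gohberg–Krein theorem [18]: if a continuous matrix function $r$ is invertible on the unit circle, the block Toeplitz operator $(r_{k-l})_{k,l\ge0}$ is Fredholm, and its index is minus the winding number of $\det r$.

If $W<0$, this operator has a nonzero real kernel vector. Use that vector as the input on $F_1$, with no input on $F_2$. Fourier synthesis gives a real square-summable solution on the strip. With a suitable origin, its amplitudes on $F_1$ satisfy

$$
\alpha_j=0\quad(j\le0),\qquad \beta_j=0\quad(j\ge1).
$$

Square summability implies that $H$ tends to constants $H_\pm$ at the two ends of the strip. Along $F_1$, Eq. (7) shows that $H$ is nondecreasing up to $x_0$ and nonincreasing afterwards. So $H(x_0)$ is the largest value on $F_1$, and $H(x_0)\ge H_\pm$. Along $F_2$ there is no input, so $H$ is monotone there and lies between $H_-$ and $H_+$.

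If the supremum of $H$ exceeded $H(x_0)$, it would be attained, and only at interior spins. The maximum principle forbids this. Thus $x_0$ is itself a maximum. But $\alpha_0=0$, which is forbidden too.

Hence $W\ge0$. Together with (16) and (17), this proves (b) and (c).

## IV. Consequences for the phase diagram

Both values in (3) occur. As $T\to\infty$ the fermions circle the spins, $r\to1$, and $W=0$. In a pure ferromagnet at low $T$ they run along the boundary, $r$ approaches a signed shift by one site, and $W=1$.

For fixed bonds, $\det r(\pm1)$ are real-analytic in $T>0$ and tend to 1 as $T\to\infty$. Their zeros are therefore isolated, so $W$ is defined at all but isolated temperatures. Equation (3) also passes to any limit in which $r(z)$ converges uniformly to an invertible matrix function. In that sense it includes vanishing bonds and $T=0$.

We turn first to the metal. For every bond distribution, however correlated or anisotropic, and for every size, Eq. (3) gives

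$$
0\le\overline W\le1,\qquad \overline{W^2}-\overline W^{\,2}=\overline W\,(1-\overline W)\le\tfrac14 , \tag{18}
$$

where the overbar averages over the samples for which $W$ is defined.

Fluctuation of the Hall number is a standard signature of extended states [13,19]. In a good metal of aspect ratio one, many channels are nearly open, and they are sensitive to the flux. Zeros of $\det r$ then cross the unit circle as the disorder is varied, and each crossing changes $W$ [12]. The distribution of $W$ spreads over a range that grows with the conductance.

Statements (a) and (b) exclude this behavior, whatever field theory might describe it. No zero can cross the circle except at $z=\pm1$, and $W$ is confined to two values. The identification of a metal by these fluctuations is the usual physical criterion, and we have not derived it here. The restrictions (3) and (18) do not depend on it.

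For the insulators, we compare $W$ with the Landauer conductance along the edge,

$$
Q=\sum_k k\,\mathrm{tr}\,r_k^Tr_k=\frac1{2\pi}\int_0^{2\pi}d\theta\;\mathrm{Im}\,\mathrm{tr}\,(r^\dagger\partial_\theta r).
$$

This is the net reflected current passing a point of the unrolled boundary when all its incoming channels are filled.

Let $G(\theta)=\mathrm{tr}\,t^\dagger t$ be the conductance between the two ends. Unitarity gives $r^{-1}-r^\dagger=t^\dagger t\,r^{-1}$. If $G<1$ for all $\theta$, then $\|r^{-1}\|\le(1-G)^{-1/2}$, and so

$$
|Q-W|\le\max_\theta\frac{G(\theta)\,\|\partial_\theta r\|}{\sqrt{1-G(\theta)}} . \tag{19}
$$

Whenever the right side tends to zero with increasing size, as it does in an insulator, the only possible limits of $Q$ are 0 and 1. An insulating phase of a real-bond Ising model thus carries either no net Majorana edge mode or exactly one, of fixed chirality. Frustration cannot produce Chern number $-1$, $\pm2$, or any higher value. This includes the even values, which no parity indicator distinguishes from the paramagnet.

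## V. Applications to superconductors, paired quantum Hall states and Kitaev models

Read and Ludwig [7] modeled vortices in one-component paired states by $\pi$ fluxes on one sublattice of the network, namely on the faces of the Ising graph. Every such network is admissible, for any density and arrangement of vortices. Its Hall number is therefore that of the strong-pairing phase, $W=0$, or that of the weak-pairing phase, $W=1$.

Other models of coupled vortex modes do show higher Chern numbers [20] and a thermal metal [21]. Our result shows that the former, and the Hall-number fluctuations of the latter, cannot be obtained from a network with this single type of vortex.

There is also a Hamiltonian version. Consider Majorana fermions on a two-connected graph drawn without crossings on a cylinder. Let the hopping matrix $A$ be real antisymmetric, and nonzero exactly on the edges. Assume Kasteleyn's sign condition

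$$
\prod_i A_{v_{i+1}v_i}<0 \tag{20}
$$

around every face other than the two ends, with the vertices $v_i$ in counterclockwise order. The magnitudes are arbitrary.

Attach single-channel leads to at least three vertices at each end. The zero-energy scattering matrix is

$$
S_A(z)=1-2B^T\,[BB^T-A(z)]^{-1}B ,
$$

where the column of $B$ for a lead at $v$ has one nonzero entry $b_v$. Assume that $BB^T-A(z)$ and the reflection block $r_A(z)$ are invertible on the unit circle. *Then the winding number of $\det r_A$ is $0$ or $-1$.*

To see this, place a spin in each face, with the end faces divided into sectors by the leads. Each vertex $v$ is then surrounded by a loop of links. At the node dual to an edge $vw$, give the hop from loop $w$ to loop $v$ the amplitude $\epsilon A_{vw}$. At a lead, use amplitude $\sqrt{2\epsilon}\,b_v$ from the lead into the loop, and its negative from the loop into the lead. Complete each node to an orthogonal matrix with positive amplitudes for staying on a loop or lead.

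The hops are the amplitudes $p$ of (4), so (20) is exactly (5). The network is admissible after constant sign changes of its outputs, which do not affect a winding number.

Write the amplitude on loop $v$ as $\epsilon^{-1/2}\psi_v$. To leading order as $\epsilon\to0$, the network equations become

$$
[BB^T-A(z)]\psi=\sqrt2\,B\alpha,\qquad \text{output}=\alpha-\sqrt2\,B^T\psi .
$$

These reproduce $S_A$, uniformly in $z$. The lead entering at $x_j$ leaves at $x_{j+1}$, so the network reflection matrix tends to $r_A$ multiplied by a signed shift. The shift has winding number 1, and the claim follows from (3).

Condition (20), or its mirror image, is the flux rule found numerically for the ground states of Kitaev models on amorphous planar lattices. Chern numbers $0$ and $\pm1$ are the ones reported there [22]. The result above shows that no choice of planar lattice or of coupling strengths in that flux sector gives a larger Hall number.

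## VI. Conclusion

Real couplings fix the fermion flux around every spin, and this prevents the stream function of a zero-energy state from having an interior maximum. Applied to covers and mirror copies of a single sample, that fact confines its Hall number to 0 or 1. The argument of Ref. [7] against one field theory is thereby replaced by an exact statement about every finite sample. This statement excludes the Hall-number fluctuations of a metal, and also all but two of the class D insulators.

We have not proved that the fermions are localized, and we have given no bound on the longitudinal conductance. In particular, a critical phase in which $W$ takes both allowed values is not excluded. Whether independent vortices always select $W=0$ at large scales, as the arguments of Ref. [7] suggest, remains open.
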